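# Floer complexes and $A_\infty$ algebras of K-systems are defined over $\mathbb Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya, Oh, Ohta and Ono associate a Floer complex to a linear K-system and a filtered $A_\infty$ algebra to a tree-like K-system. Their ground field is $\mathbb R$, except for linear systems of Morse type. We prove that both structures always have a rational model, unique up to rational isotopy. The same holds for the cyclic $A_\infty$ algebras of cyclically symmetric perturbed systems.

## 1. Results

The paper [1] axiomatizes two kinds of systems of spaces with Kuranishi structure (K-spaces). A linear K-system gives a Floer complex [1, Theorems 16.9, 16.39]. A tree-like K-system over a closed oriented manifold $L$ gives a filtered $A_\infty$ algebra [1, Theorem 21.35]. (We number the sections of [1] from 15, continuing [2].) Both constructions integrate differential forms over continuous families of perturbations (CF-perturbations), so their structure constants are real numbers.

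We treat the two cases together. In the linear case, let $R$ be the disjoint union of the critical manifolds, one for each orbit of the periodicity group, and let $o$ be its orientation system. In the tree-like case, let $R=L$ and let $o$ be trivial. Put
$$\Omega=\Omega(R;o),\qquad H=H^*(R;o\otimes\mathbb Q).$$

Let $G\subset\mathbb R_{\ge0}\times\mathbb Z$ be a submonoid, with elements $\beta=(E(\beta),\mu(\beta))$. We assume that $E(\beta)>0$ for $\beta\ne0$ and that finitely many elements lie below any energy bound. A *structure* on a complex $(C,d)$ is a family of maps
$$m_{k,\beta}:C[1]^{\otimes k}\to C[1]$$
of degree $1-\mu(\beta)$, with $m_{0,0}=0$ and $m_{1,0}=d$, such that the sums $\sum_\beta m_{k,\beta}T^{E(\beta)}e^{\mu(\beta)/2}$ satisfy the $A_\infty$ relations. Morphisms are $G$-gapped $A_\infty$ morphisms $(f_{k,\beta})$. In the linear case only $k=1$ is allowed, so these are gapped complexes and chain maps.

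A structure is *minimal* if $d=0$. An *isotopy* is a morphism of minimal structures with $f_{1,0}=\mathrm{id}$. Isotopies are invertible.

**Theorem A.** *Let $\mathfrak m$ be the structure on $\Omega$ that [1] associates with a linear or tree-like K-system, or with an inductive system of partial K-systems of either kind.*

1. *There are a minimal structure $\mathfrak n$ on $H$, defined over $\mathbb Q$, and a morphism $(H\otimes\mathbb R,\mathfrak n)\to(\Omega,\mathfrak m)$ whose leading term $f_{1,0}$ induces the de Rham isomorphism.*
2. *Up to isotopy over $\mathbb Q$, the structure $\mathfrak n$ is unique and independent of all choices. In the tree-like case it is also invariant under pseudo-isotopy of K-systems.*

**Theorem B.** *Let $\mathfrak m$ be a cyclic structure on $\Omega(L)$ that is approximated by cyclically symmetric perturbed systems, in the sense of §6. Then its cyclic minimal model is cyclically isotopic to a cyclic structure on $H^*(L;\mathbb Q)$ with the Poincaré pairing. The latter is unique up to cyclic isotopy over $\mathbb Q$.*

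Thus the energy spectral sequence of any linear K-system is defined over $\mathbb Q$. The Maurer–Cartan equation of any tree-like K-system has rational coefficients after a formal change of coordinates. Both theories can be used over any field of characteristic zero.

No proper subring of $\mathbb Q$ would do. Take two critical points joined by a single connecting orbit, with chart $\mathbb C/\mathbb Z_r$ and Kuranishi map $s(z)=z$. The differential has leading coefficient $\pm1/r$, which no isotopy changes.

### Previous results

For K-systems, [1, Theorem 20.2] gives rational coefficients only for linear systems whose critical manifolds are finite sets. Abouzaid [6], building on Pardon [7], treats Kuranishi flow categories over fields of characteristic zero, but his framework excludes fibre products over manifolds of positive dimension. Zhou's minimal Morse–Bott complex [8] is real.

For particular moduli spaces there are other constructions. Disc moduli spaces give $A_\infty$ algebras over $\mathbb Q$ by singular chains [3] and over $\mathbb Z$ by Rabah's work [9]. Bai and Xu construct nondegenerate Hamiltonian Floer complexes over $\mathbb Z$ [10]. The integral constructions use normal complex structures, which a K-system need not have. To my knowledge, none of these works shows that the de Rham structure is rational.

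Cyclic structures for discs were constructed over $\mathbb R$ by Fukaya, who left the case of $\mathbb Q$ open [4, Remark 1.1]. The recent work [5] is over $\mathbb R$ or $\mathbb C$, and its authors state that they do not know how to obtain cyclic symmetry in a chain model other than de Rham's. Theorem B removes this restriction on coefficients whenever cyclically symmetric CF-perturbations are given. It takes such perturbations as input, and it makes no claim about strict units.

### Method

The main step, Theorem C in §3, concerns K-spaces whose boundary faces are *direct* products. It shows that their real counts are multiplicatively homotopic to rational counts. Thom's computation of rational bordism then converts fibre products into direct products. Descent for unipotent groups handles uniqueness and infinite energy.

The local-to-global argument is inspired by [7], and lifting through a multiplicative zigzag by [6]. The use of unipotent groups follows Sullivan's descent of formality [15].

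## 2. What we use about K-spaces

Gradings are cohomological. A *cdga* is a graded-commutative differential graded $\mathbb Q$-algebra, possibly unbounded. We treat orientations as elements of graded lines and use the Koszul rule throughout, so the formulas of Stokes and Fubini carry no further signs. "Transversal" means transversal to zero on every corner stratum.

### Models and charts

A *model* consists of an open set $V\subset\mathbb R^A\times[0,\infty)^B$, a smooth map $s:V\to E=\mathbb R^D$, and an open subset $O$ of $s^{-1}(0)$. Here $A,B,D$ are finite sets. Write $\partial_bV$ for the face indexed by $b\in B$.

An *embedding* $V\to V'$ consists of a smooth embedding $\varphi$, locally of the form $V\times0\subset V\times\mathbb R^j$, a smooth family $\hat\varphi$ of linear injections $E\to E'$, and an injection $B\subset B'$. We require:

* $s'\varphi=\hat\varphi s$ and $\varphi(O)\subset O'$;
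* $\varphi^{-1}(\partial_bV')$ is $\partial_bV$ for $b\in B$, and is empty otherwise;
* $Ds'$ induces an isomorphism $TV'/TV\cong E'/E$ along $O$.

A section $\sigma':V'\to E'$ *restricts* to $\sigma:V\to E$ if $\sigma'\varphi=\hat\varphi\sigma$.

**Lemma 1.** *Let $V\to V'$ be an embedding and $x\in O$. On some neighbourhood of $\varphi(x)$, the following holds for every family of sections $\sigma'$ that are sufficiently $C^1$-close to $s'$ and restrict to sections $\sigma$. The two families have the same zeros, one is transversal if and only if the other is, and the orientations of the zero sets correspond under the normal derivative of $s'$.*

*Proof.* Locally write $V'=V\times\mathbb R^j$ and $E'=E\oplus\mathbb R^j$. The second component of $\sigma'$ vanishes on $V\times0$. On a small convex neighbourhood, its derivative along $\mathbb R^j$ is close to a fixed invertible matrix. So it has no other zeros there, and $D\sigma$ and $D\sigma'$ have the same kernel and cokernel. ∎

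A compact K-space $X$ has at each $q\in X$ a model $V_q$ with $O_q=s_q^{-1}(0)$. A finite group $\Gamma_q$ acts effectively on it, fixing a point $o_q$, and $O_q/\Gamma_q$ is a neighbourhood of $q$ [2, §3]. If $x\in O_p$ lies over $q$, the lifts of the coordinate change form a free $\Gamma_q$-orbit $J_x$ of germs of embeddings $(V_q,o_q)\to(V_p,x)$. The cocycle condition reads
$$j\circ J_y=J_{j(y)}\qquad(j\in J_x,\ y\in O_q\text{ near }o_q).\tag{1}$$

By a *chart* of $X$ we mean any model $V$ with a continuous map $\psi:O\to X$ and such orbits $J_x$ of germs over $X$, for $x\in O$, satisfying (1). If $X$ is oriented, a chart also carries a constant orientation of $\det TV\otimes\det E^*$ that agrees with that of $X$ along $O$. A *morphism of charts* is an embedding that preserves $\psi$ and the sets $J_x$. The fibres of $\psi$ are discrete, by Lemma 1. Faces and products of charts are charts of the normalized boundary and of the product.

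### Perturbations

A *random section* is the law of a smooth family of sections $\sigma_w$, where $w$ is drawn from a compactly supported smooth probability density on a manifold. Its *samples* are the $\sigma_w$ with $w$ in the support. The set of samples depends only on the law.

A CF-perturbation [2, §§7, 9] gives $\Gamma_q$-invariant random sections $\mathfrak s_q^\epsilon$ near $o_q$. They converge to $s_q$ in $C^1$ as $\epsilon\to0$, and they restrict to one another along the $J_x$. Equivalent CF-perturbations have locally the same laws, and products use independent samples. A *perturbed K-space* is one with a CF-perturbation whose families $(y,w)\mapsto\mathfrak s^\epsilon_{q,w}(y)$ are transversal. Its isomorphisms need only be defined on germs of charts and preserve the laws.

For small $\epsilon$, integration is defined by a partition of unity and the formula
$$\int_X^\epsilon\xi=\frac1{|\Gamma_q|}\,\mathbb E\int_{\{\mathfrak s_q^\epsilon=0\}}\xi\qquad(\xi\text{ supported near }q),\tag{2}$$
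where $\mathbb E$ is expectation. The definition in [2] uses the larger charts of a good coordinate system; by Lemma 1 the result is the same.

We regard collared Kuranishi structures as ordinary ones, as in [1, §17.9]. Their germs of charts are germs of the collared charts, so this commutes with boundaries and fibre products.

### Systems

Fix $\lambda$ with $\lambda E(\beta)\ge2$ for all $\beta\ne0$. Give $(k,\beta)$ the *weight* $k-1+\lambda E(\beta)$. Weight is additive under composition. It is at least $1$ unless $(k,\beta)$ is $(0,0)$ or $(1,0)$, and finitely many pairs have weight at most $n$. To *truncate at $n$* is to discard weights greater than $n$.

Consider structures on real complexes whose $d$-cohomology is identified with $H\otimes\mathbb R$. Call two of them *equivalent* if they are joined by a zigzag of morphisms whose leading terms induce the identity of $H\otimes\mathbb R$.

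A *correspondence* is a perturbed K-space with input maps to $R$, a weakly and strongly submersive output map to $R$ or to a point, and an orientation twisted by $o$. We use three results.

**(F1)** For small $\epsilon$, a correspondence acts on forms by pull-back and push-out. Its boundary acts by the commutator with $d$, and fibre products act by composition [2, Theorems 9.26, 10.20, Proposition 10.23].

**(F2)** For each $n$, the moduli spaces of weight at most $n$ can be collared, thickened and perturbed to form a *perturbed system* [1, Propositions 19.1, 22.3]. This means the following. They are correspondences. Their boundaries are the fibre products prescribed by the structure equation, with its signs (see also [11]). The two descriptions of a codimension-two corner as a triple fibre product agree. By (F1), they define a truncated structure $\mathfrak m^\epsilon$.

**(F3)** The perturbed system can be chosen so that $\mathfrak m^\epsilon$ is equivalent to the truncation of $\mathfrak m$ for all small $\epsilon$. Different choices, and pseudo-isotopic tree-like systems, give equivalent structures $\mathfrak m$. This is the construction and invariance proof in [1, §§19.3, 19.6, 22.4].

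## 3. Rationality of counts

A *cell system* consists of the following data.

* A finite groupoid of *cells*, and a functor $T\mapsto X_T$ to nonempty oriented perturbed K-spaces. Each isomorphism preserves or reverses the orientation. A *forest* $F$ is a finite family of cells, and $X_F$ is the product of their spaces. An isomorphism of forests is a bijection together with isomorphisms of cells.
* Decompositions $\partial X_T\cong\bigsqcup_f\pm X_{T_f}$ into finitely many *facets*, natural in $T$, where each $T_f$ is a forest. The Leibniz rule extends them to forests. We require that the involution of $\partial\partial X_T$ exchanging the two normal directions be given, on each facet of a facet, by an isomorphism of forests.
* An isomorphism-invariant function $\kappa\ge0$ on cells, extended additively to forests, with $\kappa(T_f)\le\kappa(T)-1$.

Let $\mathcal A$ be spanned over $\mathbb Q$ by the forests, in degree $-\dim X_F$, modulo isomorphisms taken with their orientation signs. With the union product and $dF=\sum_f\pm F_f$, it is a cdga. It is free on finitely many cells, and the differential of each generator involves only generators with smaller $\kappa$.

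By (F1), for small $\epsilon$ the counts $I^\epsilon(F)=\int^\epsilon_{X_F}1$ define a cdga map $\mathcal A\to\mathbb R$. A *homotopy* between cdga maps $\mathcal A\to\mathcal B$ is a cdga map $\mathcal A\to\mathcal B[t,dt]$ restricting to them at $t=0,1$.

**Theorem C.** *For all sufficiently small $\epsilon$, a finite chain of homotopies joins $I^\epsilon$ to a cdga map $\mathcal A\to\mathbb Q\subset\mathbb R$.*

It suffices to prove this for the late terms of an arbitrary sequence $\epsilon_\nu\to0$. Write $\mathbb R_\infty$ and $\mathbb Q_\infty$ for the rings of sequences modulo those that are eventually zero.

### Step 1. Rational cochains that map to forms

Let $\mathcal O$ be the sheaf of smooth functions on a manifold with corners $V$, regarded as a sheaf of $\mathbb Q$-vector spaces. Let $\mathcal C_V$ be the sheaf of cdgas generated by symbols $[f]$ and $d[f]$, which are $\mathbb Q$-linear in $f\in\mathcal O$, subject only to $[1]=1$.

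Choosing a complement to $\mathbb Q\cdot1$ in $\mathcal O_x$ shows that each stalk is the free cdga on an acyclic complex. So $\mathcal C_V$ resolves $\mathbb Q$. It is fine, because $\sum[\chi_i]=1$ for a partition of unity. It pulls back under smooth maps. The rule $[f]\mapsto f$ gives a cdga map to differential forms that covers $\mathbb Q\subset\mathbb R$.

On a K-space $X$, let $\mathcal C_X$ be the sheaf of families $(a_q)$, with $a_q\in(\mathcal C_{V_q,o_q})^{\Gamma_q}$, such that some representative of each $a_p$ pulls back to $a_q$ for all $q$ near $p$. By (1), its stalks are $(\mathcal C_{V_q,o_q})^{\Gamma_q}$. Invariant bump functions on the $V_q$, divided by their sum, give partitions of unity. So $\mathcal C_X$ is also a fine resolution of $\mathbb Q$. Put
$$\mathcal V_0(X)=\Gamma(X,\mathcal C_X)[\dim X].$$
Formula (2) defines $I:\mathcal V_0(X)\to\mathbb R_\infty$.

### Step 2. Local perturbations

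A *flag* is a chain $c=(V_0\to\dots\to V_k)$ of morphisms of charts. A *cube* on $c$, indexed by a finite set $N$, is a sequence of random sections
$$\sigma^\nu:V_k\times[0,1]^N\to E_k,\qquad\nu\gg0.$$
We require that all samples restrict to every $V_i$, and that they converge to $s_k$ in $C^1_{\rm loc}(V_k)$, uniformly in the sample and in $t\in[0,1]^N$. No equivariance is required. Sequences that eventually agree are identified. A cube is *deterministic* if each $\sigma^\nu$ has a single sample.

Call $x\in O_0$ *good* if it has a neighbourhood $V'$ in $V_0$ such that, for all large $\nu$, some family representing $\sigma^\nu$ restricts to a transversal family on $V'\times[0,1]^N$. By Lemma 1, this can equally be tested at the image of $x$ in any $V_i$. Let $O(c,\sigma)\subset O_0$ be the open set of good points.

Let $\mathcal V_2(X)$ be spanned by symbols
$$(c,\sigma,a),\qquad a\in\Gamma_c\bigl(O(c,\sigma),\,\mathcal C_{V_k}|_{O(c,\sigma)}\bigr),$$
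linear in $a$, of degree $\deg a-|N|-k-\dim X$. Thus $a$ is a germ of a cochain on $V_k$. We divide by the following *symmetries*: relabelling the index sets $A,B,D$ of any chart, and relabelling or reflecting the coordinates of the cube, with the orientation sign. Each $(c,\sigma)$ has a finite group of symmetries. A cube that is constant in one coordinate gives zero, by reflection.

The differential is the sum of $d$ on $a$, the cubical boundary, and the alternating sum of the deletions of the $V_i$. In the last two, $a$ is restricted or extended by zero as needed.

There are two subcomplexes:

* $\mathcal V_1(X)$ is spanned by the symbols with $N=\emptyset$ for which $a$ is supported in the open set of points $x$ where $\sigma^\nu$ restricts along $J_x$ to the given $\mathfrak s^{\epsilon_\nu}_{\psi(x)}$. This is required on a fixed neighbourhood of $o_{\psi(x)}$, for all large $\nu$.
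* $\mathcal V_3(X)$ is spanned by the symbols with deterministic $\sigma$.

To integrate a symbol, choose $\tilde a\in\Gamma_c(V_0,\mathcal C_{V_0})$ whose germ along $s_0^{-1}(0)$ is the restriction of $a$, extended by zero. For large $\nu$, all zeros of samples over $\operatorname{supp}\tilde a$ lie close to $\operatorname{supp}a$, and two choices of $\tilde a$ agree near these zeros. Put
$$I(c,\sigma,a)=\Bigl(\mathbb E\int_{\{\sigma^\nu=0\}}\tilde a\Bigr)_\nu\in\mathbb R_\infty\quad\text{if }k=0,$$
and $I=0$ if $k>0$. Almost every sample is transversal over $\operatorname{supp}\tilde a$, by Sard's theorem. The expectation exists: after a partition of unity, it is the integral of a compactly supported form over the zero set of a transversal family. It depends only on the law.

Define $\operatorname{tr}:\mathcal V_1(X)\to\mathcal V_0(X)$ to be zero for $k>0$, and for $k=0$ put
$$\operatorname{tr}(V,\sigma,a)_q=\sum_{\psi(x)=q}\ \sum_{j\in J_x}j^*a.$$
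This is a section of $\mathcal C_X$. Indeed, by (1), composition with one lift of a coordinate change identifies the pairs $(x,j)$ over $q$ with the nearby pairs over a nearby point. The trace is a chain map, because morphisms of charts preserve the $J_x$.

Moreover $I\circ\operatorname{tr}=I$. By softness we may assume that $a$ is supported near one point. Lemma 1 then lets us replace $V$ by $V_q$, and the equality is (2).

### Step 3. Two quasi-isomorphisms

**Lemma 2.** *The maps $\mathcal V_1(X)\to\mathcal V_0(X)$ and $\mathcal V_3(X)\to\mathcal V_2(X)$ are quasi-isomorphisms.*

*Proof.* For $i\ge1$, the complex $\mathcal V_i(X)$ consists of the global sections of a complex of sheaves on $X$. Its terms are direct sums of coinvariants, under finite groups, of sheaves $\psi_!(\mathcal C^m_{V_k}|_{O'})$ with $O'\subset O_0$ open. These sheaves are soft, and the stalk of $\psi_!$ at $q$ is the direct sum over the points $x$ above $q$ [12, §2.5].

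The compact space $X$ has finite cohomological dimension. So global sections preserve quasi-isomorphisms between complexes of soft sheaves, even unbounded ones. It therefore suffices to work in the stalk at $q$.

*The first map.* Filter by $k$. Since $\mathcal C$ resolves $\mathbb Q$, we may replace each coefficient complex $\mathcal C_{V_k,x}$ by $\mathbb Q$. What remains is the chain complex of triples $(c,\sigma,x)$ with $\psi(x)=q$.

Take finitely many triples, closed under deletions. Choose a small invariant neighbourhood $V'\subset V_q$ of $o_q$. If it is small enough, all germs in the relevant sets $J_x$ are represented by morphisms from $V'$, compatibly with the finitely many arrows and relabellings involved. We may also assume that each $\sigma$ restricts to $\mathfrak s_q$ on $V'$. Put
$$K(V_0\to\dots\to V_k)=\frac1{|\Gamma_q|}\sum_{j\in J_x}(V'\xrightarrow{j}V_0\to\dots\to V_k).$$
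Each arrow maps one set $J_x$ bijectively to the next. Hence $K$ is a chain homotopy between the identity and the augmentation times $[V']$. The stalk cohomology is therefore $\mathbb Q$, generated by any single chart with $a=1$. The trace of this generator is $|\Gamma_q|\ne0$.

*The second map.* Filter by $k$ and fix $(c,x)$. Coinvariants of finite groups are exact. So it suffices to show that the cubical complex of cubes that are good at $x$ resolves $\mathbb Q$, and that the same holds for deterministic cubes.

For $v\in E_0$, take a compactly supported section on $V_0$ equal to $v$ near $x$. Extend it successively to compactly supported sections on $V_1,\dots,V_k$. Call the result $\eta(v)$; we can make it linear in $v$. Given finitely many good cubes, closed under taking faces, form the cubes
$$K'\sigma=(1-t)\sigma^\nu+t\,(s_k+\eta(v^\nu)),\qquad |v^\nu|<1/\nu,$$
where $t$ is a new coordinate.

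In the random case, draw $v^\nu$ independently, from a smooth density. Then $K'\sigma$ is transversal near $x$: at $t=0$ by hypothesis, and for $t>0$ through the derivative in $v^\nu$.

In the deterministic case, choose $v^\nu$ to be a regular value of $-s_0$ and of all the maps $-s_0-(1-t)t^{-1}\sigma^\nu$, on all strata with $t>0$. This is possible by Sard's theorem, and again $K'\sigma$ is good at $x$.

The face $t=1$ is constant in the other coordinates, so it vanishes unless $N=\emptyset$. Thus $K'$ is a chain homotopy between the identity and the augmentation times one vertex. ∎

### Step 4. Passing to cdgas

For $i=0,\dots,3$ there are products $\mathcal V_i(X)\otimes\mathcal V_i(Y)\to\mathcal V_i(X\times Y)$. They use the shuffle product of flags, the independent product of cubes, and the external product of cochains. They are strictly associative and graded commutative, because we divided by relabellings.

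There are also degree-one restriction maps to each facet. For $i\ge1$, sum over $b\in B_0$ the flags $\partial_bV_0\to\dots\to\partial_bV_k$, keeping in each $O$ the points over that facet. This commutes with deleting $V_0$, since $a$ vanishes on the faces indexed by $B_1\setminus B_0$. Restriction satisfies the Leibniz rule. The two restrictions to a codimension-two corner differ only in orientation.

Let $\mathcal E_i$ be the quotient of $\bigoplus_F\mathcal V_i(X_F)$ by isomorphisms of forests, taken with their orientation signs. Add the restriction maps to the differential. The corner condition of a cell system makes $\mathcal E_i$ a cdga.

The trace and the inclusions are cdga maps. So is $I:\mathcal E_i\to\mathbb R_\infty$, by Stokes' theorem applied to each sample, Fubini's theorem, and Lemma 1 for the two deletions from a flag $V_0\to V_1$. Filtering by $\kappa$ and using Lemma 2 gives quasi-isomorphisms $\mathcal E_1\to\mathcal E_0$ and $\mathcal E_3\to\mathcal E_2$.

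### Step 5. Deterministic zero sets

Now forget $X$. Consider flags of oriented models with $O=\emptyset$ and with $\dim V_i-\dim E_i$ constant, together with deterministic cubes. Let $Z^\nu\subset V_0\times[0,1]^N$ be the set of zeros of $\sigma^\nu$ at which its restrictions to all the $V_i$ are transversal and induce the same orientation. This is an oriented manifold with corners. Deleting a model gives an orientation-preserving open embedding of such manifolds.

Let $\mathcal Z$ be spanned by the symbols
$$(c,\sigma,z),\qquad z\in\prod_\nu\Gamma_c(Z^\nu,\mathcal C)\Big/\bigoplus_\nu\Gamma_c(Z^\nu,\mathcal C),$$
of degree $\deg z-\dim Z^\nu-k$, modulo symmetries and orientation reversal with sign $-1$. The formulas of Steps 2 and 4, now with restriction to all faces, make $\mathcal Z$ a cdga with an integral $I:\mathcal Z\to\mathbb R_\infty$. By Lemma 1, the rule $a\mapsto(\tilde a|_{Z^\nu})_\nu$ defines a cdga map $\mathcal E_3\to\mathcal Z$ that preserves $I$.

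**Lemma 3.** *We have $H^{>0}(\mathcal Z)=0$, and $I$ maps degree-zero cocycles to $\mathbb Q_\infty$.*

*Proof.* Filter by $k+|N|+|B_k|$. On the associated graded complex only $d$ on $z$ survives. Its cohomology in degree $m$ is a sum of coinvariants of the spaces
$$\prod_\nu H_c^{m+k+\dim Z^\nu}(Z^\nu;\mathbb Q)\Big/\bigoplus_\nu H_c^{m+k+\dim Z^\nu}(Z^\nu;\mathbb Q).$$
These vanish for $m+k>0$, which proves the first claim.

For $m=k=0$, each class is represented by closed cochains compactly supported in the interiors of the $Z^\nu$. Such symbols are cocycles of $\mathcal Z$. By induction on the filtration, they span $H^0(\mathcal Z)$. Their integrals are rational, because $\mathcal C$ resolves $\mathbb Q$. ∎

### Proof of Theorem C

Let $\mathcal Z'\subset\mathcal Z$ be the subalgebra consisting of all elements of negative degree and the cocycles of degree zero. Sending a forest to the constant cochain $1$ gives the first arrow in
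$$\mathcal A\to\mathcal E_0\xleftarrow{\ \sim\ }\mathcal E_1\to\mathcal E_2\xleftarrow{\ \sim\ }\mathcal E_3\to\mathcal Z\xleftarrow{\ \sim\ }\mathcal Z'.$$
All arrows commute with the maps to $\mathbb R_\infty$, and $I(\mathcal Z')\subset\mathbb Q_\infty$.

If $\mathcal B\to\mathcal B'$ is a quasi-isomorphism, then evaluation at $t=1$ is a surjective quasi-isomorphism $\mathcal B\times_{\mathcal B'}\mathcal B'[t,dt]\to\mathcal B'$, where the fibre product is taken at $t=0$. A map from $\mathcal A$ lifts through it, one generator at a time in order of increasing $\kappa$.

So we can pass each of the three backward arrows up to homotopy. Composing with $I$ gives three homotopies $\mathcal A\to\mathbb R_\infty[t,dt]$ that join $(I^{\epsilon_\nu})_\nu$ to a map into $\mathbb Q_\infty$. Since $\mathcal A$ is finitely generated, these amount to finitely many sequences satisfying finitely many equations. The equations hold for all large $\nu$. ∎

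## 4. Algebra

Lemmas 4 and 5 are standard. We include proofs because we need curvature, truncations, and transfer without side conditions.

**Lemma 4.** *Every structure has a minimal model, with morphisms in both directions that induce the identity on $d$-cohomology. Equivalent minimal structures are isotopic. The same holds for truncated structures.*

*Proof.* Write $C=H(C)\oplus C'$ with $C'$ contractible. The complex of multilinear maps on $C$ is the sum of the maps on $H(C)$, which have zero differential, and an acyclic complex. Suppose that the operations of positive weight less than $w$ lie in the first summand. The structure equation then shows that the second component in weight $w$ is closed, hence exact. Conjugating by the exponential of a primitive removes it.

By induction, the structure is isomorphic to the direct sum of a minimal structure and $(C',d)$. This gives the two morphisms. A morphism inducing the identity on $d$-cohomology then gives an isotopy of minimal models by composition. ∎

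Write a structure as $d+m'$, where $m'$ has positive weight. A hat denotes the coderivation or coalgebra map determined by a family of multilinear maps.

**Lemma 5.** *Let $\mathcal B$ be a cdga and let $d+m'$ be a $\mathcal B$-multilinear structure, possibly truncated, on a dg module $C$. Let $\iota:H\otimes\mathcal B\to C$ and $p:C\to H\otimes\mathcal B$ be chain maps, and let $dh+hd=\iota p-1$, with all maps $\mathcal B$-linear. Define recursively*
$$f=\iota+h\theta,\qquad\theta=m'\hat f,\qquad n'=p\theta.$$
*Then $d+n'$ is a structure on $H\otimes\mathcal B$, and $f$ is a morphism from it to $d+m'$.*

*Proof.* Let $\delta$ be the commutator with $d$, so that $\delta m'=-m'\hat m'$. The defect of $f$ is $\rho=\delta f+\theta-f\hat n'$. It determines the coderivation $\hat\rho=\delta\hat f+\hat m'\hat f-\hat f\hat n'$ along $\hat f$. Direct substitution gives
$$\delta\theta+\theta\hat n'=-m'\hat\rho,\qquad\rho=-h(\delta\theta+\theta\hat n')=hm'\hat\rho.$$
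Since $m'$ raises weight, $\rho=0$. Hence $\delta n'+n'\hat n'=p(\delta\theta+\theta\hat n')=0$. ∎

Let $\mathfrak g_n$ be the graded Lie algebra of multilinear maps on $H[1]$ of positive weight, truncated at $n$. It is finite-dimensional, nilpotent and defined over $\mathbb Q$. Truncated isotopies form the unipotent group $U_n=\exp\mathfrak g_n^0$.

A truncated structure on $H\otimes\Omega([0,1])$ has the form $d+x_t+dt\,y_t$, with $\dot x_t=[x_t,y_t]$. Solving $\dot g_t=-y_tg_t$ with $g_0=1$ gives $x_t=g_tx_0g_t^{-1}$. Therefore
$$\textit{the endpoints of a structure over }\Omega([0,1])\textit{ or }\mathbb R[t,dt]\textit{ are isotopic.}\tag{3}$$

**Lemma 6.** *(a) Rational minimal structures on $H$ that are isotopic over $\mathbb R$ are isotopic over $\mathbb Q$.*

*(b) If every truncation of a real minimal structure is isotopic to a rational one, then so is the structure itself.*

*Proof.* Truncate first. The isotopies from $x$ to $y$ form a torsor under the stabilizer of $x$, if there are any. This stabilizer is unipotent, and a torsor under a unipotent group over $\mathbb Q$ has a rational point [14, III.2.1]. This proves (a) for truncated structures.

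Next let $\Bbbk$ be $\mathbb Q$ or $\mathbb R$, and suppose that all truncations of $x$ and $y$ are isotopic over $\Bbbk$. Let $S_m\subset U_m(\Bbbk)$ be the stabilizer of the truncation of $x$, and let $Y_m$ be the coset of isotopies to that of $y$. For fixed $n$, the images of the $S_m$ in $U_n(\Bbbk)$ are the exponentials of a decreasing sequence of finite-dimensional vector spaces. So they stabilize. The images of the $Y_m$ are nested cosets of these groups, so they stabilize too. Hence $\varprojlim Y_m\neq\emptyset$, and $x,y$ are isotopic over $\Bbbk$. This completes (a).

For (b), choose rational $y_n$ isotopic to the truncation of $x$ at $n$. By (a), the truncation of $y_{n+1}$ is rationally isotopic to $y_n$. The map $U_{n+1}(\mathbb Q)\to U_n(\mathbb Q)$ is onto, so we can arrange inductively that $y_{n+1}$ extends $y_n$. The limit is rational, and it is isotopic to $x$ by the previous paragraph. ∎

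## 5. Proof of Theorem A

Fix $n$ and a perturbed system as in (F2) and (F3). We first construct transfer data that are themselves correspondences.

### A bordism of the diagonal

Let $M$ be a closed manifold with an $O(1)$-bundle $\xi$. Let $\mathrm B_*(M;\xi)$ be the bordism group of maps $f:Y\to M$ from closed manifolds with an isomorphism $o_Y\cong f^*\xi$, where $o_Y$ is the orientation bundle. Up to a shift, this is the reduced oriented bordism of the Thom space of $\xi$. By Thom's theorem [13], the fundamental class maps $\mathrm B_*(M;\xi)\otimes\mathbb Q$ onto $H_*(M;\xi\otimes\mathbb Q)$. Any homogeneous lift of a basis is a basis over $\mathrm B_*(\mathrm{pt})\otimes\mathbb Q$.

Work on one component of $R$ at a time. Choose closed manifolds $a_i\to R$ that give such a basis for $\xi=o\otimes\det TR$. The diagonal $\Delta$ defines a class in $\mathrm B_*(R\times R;\xi\boxtimes o)$. By the Künneth theorem, there are an integer $\ell>0$, closed manifolds $b_i\to R$ twisted by $o$, and a compact twisted bordism $(\pi,\pi'):P\to R\times R$ with
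$$\partial P=\Bigl(\bigsqcup_i a_i\times b_i\Bigr)\sqcup(-\ell\Delta).\tag{4}$$
We take $\pi,\pi'$ to be constant in the collar direction.

To make these maps submersive, embed $R$ in a Euclidean space $\mathbb V$, with tubular retraction $\varrho$. Choose a smooth $\chi:P\to[0,1]$ that is $0$ near the copies of $\Delta$ and $1$ outside their collars. At points of $\operatorname{supp}\chi$, use as chart a neighbourhood of $P\times0$ in $P\times\mathbb V^2$, with
$$s(y,v,v')=(v,v'),\qquad\mathfrak s^\epsilon=(v,v')-\epsilon\chi(y)(w,w').$$
Here $w,w'$ are independent and have the same compactly supported smooth density. The two maps to $R$ are $\varrho(\pi(y)+v)$ and $\varrho(\pi'(y)+v')$. At the other points, use the chart $P\setminus\operatorname{supp}\chi$ with no obstruction bundle. The coordinate change is the zero section.

Both maps are strongly submersive. Where $\chi>0$ this comes from $w,w'$, and where $\chi=0$ the maps $\pi,\pi'$ are already submersions. Treat $a_i$ and $b_i$ in the same way, with one copy of $\mathbb V$ and $\chi=1$. Then (4) is an isomorphism of perturbed K-spaces, and $\Delta$ is the unperturbed identity correspondence.

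The push-out of $1$ along $a_i$ is a closed form $\alpha_i$. It is an average of currents homologous to $a_i$. So its class $u_i$ is Poincaré dual to $a_i$, and the $u_i$ form a basis of $H$. Put
$$\iota(u_i)=\alpha_i,\qquad p(x)=\frac1\ell\sum_iu_i\int^\epsilon_{b_i}x,\qquad h=\frac1\ell\,(\text{the operator of }P).$$
By (F1) and (4), $dh+hd=\iota p-1$. Lemma 5 transfers $\mathfrak m^\epsilon$ to an equivalent truncated minimal structure $\mathfrak n^\epsilon$ on $H\otimes\mathbb R$.

### The cell system of trees

Expanding the recursion in Lemma 5 writes each coefficient of $\mathfrak n^\epsilon$ as a finite rational combination of counts $\int^\epsilon_{X_T}1$. Here $T$ is a planar rooted tree. Its leaves are labelled by spaces $a_i$, its root by a space $b_j$, and its other vertices by moduli spaces or by $P$. The space $X_T$ is the fibre product of the labels over one copy of $R$ for each edge. Empty spaces are discarded throughout.

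The facets of $X_T$ are obtained in three ways:

1. split a moduli vertex into two;
2. delete a vertex $P$, which happens $\ell$ times;
3. replace a vertex $P$ by $a_i\times b_i$, which cuts $T$ into two trees whose spaces are multiplied *directly*.

Two operations at different vertices commute. Two successive splittings of one vertex are matched by the corner compatibility in (F2), and $P$ has no corners. So the corner condition for a cell system holds. The function
$$\kappa(T)=\#\{\text{vertices labelled }P\}+\sum_{\text{moduli vertices}}(\text{weight}-1)$$
is nonnegative and drops by one under each operation. Therefore any finite set of trees generates a cell system. Let $\mathcal A_\infty$ be the union of the resulting cdgas.

We now repeat the transfer with trees in place of forms. Let $\mathcal K$ be the free $\mathcal A_\infty$-module on the trees that have an outgoing edge in place of the root, with differential given by facets. Grafting a moduli space, $\ell^{-1}P$, $a_i$ or $\ell^{-1}b_i$ defines $\mathcal A_\infty$-multilinear versions of $m',h,\iota,p$. Each grafted tree carries the fibre product orientation.

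The boundary formula in (F2) is then the truncated structure equation on $\mathcal K$, and (4) is the equation $dh+hd=\iota p-1$. By Lemma 5, we obtain a truncated structure $\mathsf n$ on $H\otimes\mathcal A_\infty$. It involves finitely many trees, so it is defined over the cdga $\mathcal A$ of one cell system. By (F1),
$$I^\epsilon(\mathsf n)=\mathfrak n^\epsilon.$$

### Conclusion

Apply the homotopies of Theorem C to the coefficients of $\mathsf n$. This gives a finite chain of structures over $\mathbb R[t,dt]$ that joins $\mathfrak n^\epsilon$ to a rational structure. By (3), $\mathfrak n^\epsilon$ is isotopic to a rational structure for all small $\epsilon$.

Let $x$ be a real minimal model of $\mathfrak m$. By (F3) and Lemma 4, its truncation at $n$ is isotopic to $\mathfrak n^\epsilon$. Since $n$ is arbitrary, Lemma 6(b) shows that $x$ is isotopic to a rational structure $\mathfrak n$. This proves part 1.

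For part 2, enlarge $G$ if necessary so that it serves for both structures being compared. By (F3) and Lemma 4, their rational models are isotopic over $\mathbb R$. By Lemma 6(a), they are isotopic over $\mathbb Q$. ∎

## 6. The cyclic case

Let $\langle\ ,\ \rangle$ be the Poincaré pairing on $\Omega(L)[1]$ and on $H[1]$. A multilinear map $g$ is *cyclic* if $\langle g(x_1,\dots,x_k),x_0\rangle$ is invariant under cyclic permutations, with Koszul signs. Cyclic maps form a Lie subalgebra of $\mathfrak g_n$ defined over $\mathbb Q$. A *cyclic isotopy* is the exponential of a cyclic element of degree zero and positive weight. The proofs of (3) and Lemma 6 apply unchanged to these subalgebras. A *cyclic pseudo-isotopy* is a cyclic $\Omega([0,1])$-multilinear structure on $\Omega([0,1]\times L)$.

A perturbed tree-like system is *cyclically symmetric* if $\mathbb Z/(k+1)$ acts on each perturbed K-space $\mathcal M_{k+1}(\beta)$ in the following way. It permutes the evaluation maps cyclically. It changes the orientation by the sign that makes $\mathfrak m^\epsilon_{k,\beta}$ cyclic. The boundary and corner identifications are equivariant, so that they depend only on unrooted ribbon trees.

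We say that $\mathfrak m$ is *approximated by cyclically symmetric perturbed systems* if, for every $n$, there is such a system in weights at most $n$ with the following property: for arbitrarily small $\epsilon$, a finite chain of cyclic pseudo-isotopies joins $\mathfrak m^\epsilon$ to the truncation of $\mathfrak m$. This is the cyclic version of (F2) and (F3), and it is the hypothesis of Theorem B.

Call transfer data *symmetric* if $\iota$ induces the de Rham isomorphism, $p$ is adjoint to $\iota$, and $h$ is self-adjoint. Hodge theory provides such data.

The transfer of a cyclic structure by symmetric data is cyclic. Indeed, $\langle n'(u_1,\dots,u_k),u_0\rangle$ is a sum over planar trees with $m'$ at the vertices, $h$ on the inner edges, and the $\iota u_j$ at all $k+1$ ends. The root can be moved across a vertex by cyclicity and across an edge by self-adjointness. The result is the *cyclic minimal model*.

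**Lemma 7.** *Up to cyclic isotopy, the cyclic minimal model is independent of the symmetric data and invariant under cyclic pseudo-isotopy. The same holds after truncation.*

*Proof.* For invariance, transfer the pseudo-isotopy using fixed Hodge data and apply (3). For independence, it suffices by Lemma 5 and (3) to connect two symmetric data $(\iota_i,p_i,h_i)$, $i=0,1$, by symmetric data over $\mathbb R[t,dt]$.

Write $\iota_1-\iota_0=dj$ and put $\iota_t=\iota_0+[d,tj]$. Let $p_t$ be its adjoint. Integrating the $dt$-component of $\iota_tp_t$ from $0$ to $t$ gives a self-adjoint $k_t$ with $[d,k_t]=\iota_tp_t-\iota_0p_0$. The path $(\iota_t,p_t,h_0+k_t)$ reduces us to the case $\iota_0=\iota_1=\iota$.

Now $z=h_1-h_0$ is closed and self-adjoint. Put $\Pi=\iota p$ and $\gamma=pz\iota$. Then
$$z=\iota\gamma p+[d,u],$$
where $u$ is the self-adjoint part of $\Pi zh_0-h_0z$. The required path is
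$$\iota_t=\iota(1+\tfrac12dt\,\gamma),\qquad p_t=(1+\tfrac12dt\,\gamma)p,\qquad h_t=h_0+t\,\iota\gamma p+[d,tu].\qquad∎$$

*Proof of Theorem B.* We first make the bordism (4) symmetric. In rational bordism write
$$[\Delta]=\sum_{i,j}\Theta^{ij}[a_i\times a_j],\qquad\Theta^{ij}\in\mathrm B_*(\mathrm{pt})\otimes\mathbb Q.$$
This coefficient ring is concentrated in even degrees. The degree-zero part $g$ of $\Theta$ is the inverse matrix of the Poincaré pairing, and $\Theta g^{-1}-1$ is nilpotent. So $S=(\Theta g^{-1})^{1/2}$ is defined by a finite binomial series.

Exchanging the factors of $L\times L$ shows that $\Theta$ and $g$ have the same graded symmetry. Hence $Sg=gS^{\mathsf T}$ and $\Theta=SgS^{\mathsf T}$. Change the basis $(a_i)$ by $S$, and rescale so that the new classes are represented by manifolds. We may then assume that $\Theta=g$ has rational entries.

Thus we can take $P$ with
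$$\partial P=\bigsqcup_{i,j}\ell g^{ij}\,(a_i\times a_j)\ \sqcup\ (-\ell\Delta),\qquad\ell g^{ij}\in\mathbb Z.$$
Replace $P$ by its disjoint union with its transpose, oriented so as to have the same boundary, and replace $\ell$ by $2\ell$. The perturbed K-space $P$ now has an involution that exchanges its two maps to $L$. So the data $(\iota,p,h)$ of §5 are symmetric.

Repeat §5, now taking as cells the *unrooted* ribbon trees with vertices labelled by moduli spaces, by $P$, and by the $a_i$. Their isomorphisms act through the cyclic symmetries and the involution of $P$. Automorphism groups are finite, and the equivariance hypothesis makes the facets natural. Finite sets of such trees therefore generate cell systems.

Joining outgoing edges defines an $\mathcal A_\infty$-valued pairing on $\mathcal K$. For this pairing, $m'$ is cyclic, $h$ is self-adjoint, and $p$ is adjoint to $\iota$ with respect to the Poincaré pairing on $H$. So $\mathsf n$ is cyclic, and so are its images under the homotopies of Theorem C.

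By (3), $\mathfrak n^\epsilon$ is cyclically isotopic to a rational cyclic structure for all small $\epsilon$. By Lemma 7, so is each truncation of the cyclic minimal model of $\mathfrak m$. The cyclic version of Lemma 6 now gives existence and uniqueness. ∎
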